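\documentclass[letterpaper,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Complete hyperbolicity of cylindrical stadium billiards in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d\ge3$, a single circular cylinder cut by suitably placed hyperplanes bounds a convex billiard whose $2d-2$ nontrivial Lyapunov exponents are nonzero almost everywhere. This holds for all values of the parameters for which the cylinder is part of the boundary. The family contains the three-dimensional stadium in which Gilbert and Sanders found chaos numerically, and the four-dimensional billiard of two particles tied by a string in a rectangular box. The proof unfolds the stadium into a union of solid cylinders and shows that the trajectories which retain a neutral direction have measure zero. Ergodicity is not established.
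\end{abstract}

\maketitle

Billiards are among the few mechanical systems in which chaos can be deduced from the shape of the walls. A billiard is \emph{completely hyperbolic} if, for Liouville-almost every initial condition, its only vanishing Lyapunov exponents are the two associated with the energy and the direction of motion.

One source of hyperbolicity is dispersion by convex obstacles \cite{Sinai}. When the obstacles are cylinders, as for hard balls, a collision acts on only some of the perturbations, and one has to show that no \emph{neutral} perturbation escapes every collision. Sim\'anyi and Sz\'asz related this question to the group generated by the rotations of the bases of the cylinders \cite{SS}. Sim\'anyi proved complete hyperbolicity under a transverseness condition on these bases \cite{Simanyi}.

The other source is defocusing, discovered by Bunimovich in the plane \cite{Bun}. It is delicate in higher dimensions, where spherical caps can support linearly stable orbits \cite{W90} and the hyperbolic examples of Ref.~\cite{BR} are not convex. A convex three-dimensional example, a box closed by two crossed half-cylinders, was proposed by Papenbrock \cite{Pap} and proved hyperbolic and ergodic by Bunimovich and Del Magno \cite{BDM}. Wojtkowski included it in a general scheme for assembling billiards from cylinders over lower-dimensional tables \cite{W07}.

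Gilbert and Sanders suggested that one cylinder is enough if it is cut by oblique planes \cite{GS,GS2}. From the analysis of periodic orbits and from numerical computations, they concluded that a three-dimensional cylinder under a right-angled roof is ergodic and fully chaotic at every height. They expected chaos in higher dimensions as well. They also found stable oscillations when there is a single oblique plane, so the arrangement of the planes matters.

In this Letter, we prove complete hyperbolicity for their roofed stadium and for a family which extends it to all dimensions, over the entire range of parameters. We know of no earlier proof of complete hyperbolicity for a single cylinder cut by hyperplanes in dimension four or more.

The argument has three steps. The first is a cone estimate in the manner of Refs.~\cite{W85,W07}, for which we claim no novelty. (We have not checked whether some three-dimensional members of our family occur among the examples of Ref.~\cite{W07}.) The other two steps remove the neutral directions and are the main contribution. The second shows that these directions are determined, almost everywhere, by the Lie algebra of the cylinders which the trajectory hits. The third shows that almost every trajectory hits enough cylinders, by adapting a method recently introduced for irrational triangles \cite{OAI}.

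To define the models, let $m\ge1$, $n\ge2$, $d=m+n$, and $h_1,h_2>0$. The stadium $S$ is the set of points $q=(x,y)\in\RR^m\times\RR^n$ such that
\begin{equation}
x_1^2+y_1^2<1,\qquad |x_1|+|x_i|<h_1\ \ (2\le i\le m),\qquad |y_1|+|y_j|<h_2\ \ (2\le j\le n).
\label{stadium}
\end{equation}
For $m=1$ the middle condition is read as $|x_1|<h_1$. The region is bounded and convex. For $m=1$, $n=2$ and $h_1\ge1$, its half $y_2>0$ is the roofed stadium of Ref.~\cite{GS}, with height $h_2$.

\medskip\noindent
\textbf{Theorem.} \emph{The billiard in $S$ is completely hyperbolic if and only if $h_1^2+h_2^2>1$, that is, whenever part of its boundary is curved. Almost every trajectory then has $d-1$ positive and $d-1$ negative Lyapunov exponents.}
\medskip

If $h_1^2+h_2^2\le1$, then $S$ is a polyhedron and perturbations grow at most linearly. We assume from now on that $h_1^2+h_2^2>1$.

We begin by unfolding $S$. Let $\Omega$ be the \emph{union} of the solid cylinders
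\begin{equation}
(x_i-\bar x)^2+(y_j-\bar y)^2<1,\qquad 1\le i\le m,\quad 1\le j\le n,\quad \bar x\in2h_1\ZZ,\quad \bar y\in2h_2\ZZ.
\end{equation}
Equivalently,
\begin{equation}
\Omega=\Big\{\min_i\operatorname{dist}(x_i,2h_1\ZZ)^2+\min_j\operatorname{dist}(y_j,2h_2\ZZ)^2<1\Big\}.
\label{union}
\end{equation}
This set is invariant under the reflection group with chamber $\Delta=\{0<x_1<\dots<x_m<h_1,\ 0<y_1<\dots<y_n<h_2\}$. The group is generated by signed permutations of the $x_i$, those of the $y_j$, and the translations $\Lambda=(2h_1\ZZ)^m\times(2h_2\ZZ)^n$.

After the isometry $x_i\mapsto h_1-x_i$, $y_j\mapsto h_2-y_j$ ($i,j\ge2$), the linear constraints in (\ref{stadium}) become $|x_1|<x_i<2h_1-|x_1|$ and $|y_1|<y_j<2h_2-|y_1|$. They define a polyhedron bounded by mirrors of the group, in which the two minima in (\ref{union}) are $x_1^2$ and $y_1^2$. Thus $S$ is the part of $\Omega$ in this polyhedron. Both $S$ and $\Omega/\Lambda$ fold onto $\Omega\cap\Delta$ by finite-to-one piecewise isometries which send trajectories to trajectories, and so does the half of $S$ mentioned above. It therefore suffices to treat $\Omega$, with all measures taken modulo $\Lambda$.

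Let $\Sigma$ be the set of points of $\partial\Omega$ which lie on the surfaces of two or more cylinders. We call the components of $\partial\Omega\setminus\Sigma$ \emph{faces}. On a face each minimum in (\ref{union}) is attained only once, so the face lies in a copy of the polyhedron, and its diameter is at most a constant $D$. The set $\Sigma$ is locally contained in an algebraic set of codimension two, so its $\epsilon$-neighborhood has volume $O(\epsilon^2)$ \cite{Wongkew}. As usual, we discard the null set of trajectories which hit $\Sigma$ or whose collision times accumulate. Almost every trajectory collides infinitely often in both time directions, since a typical straight line is dense modulo $\Lambda$ and the complement of $\Omega$ has interior points.

The first step concerns the linearized dynamics. Consider a collision with incoming unit velocity $v$ and outward normal $\nu$. Let $J$ be the antisymmetric matrix which rotates the base plane of the cylinder by $\pi/2$ and vanishes along its axis. Let $\varphi\in(-\pi/2,\pi/2)$ be the angle from the projection of $v$ on the base to $\nu$. The outgoing velocity is $\exp(\theta J)v$, with $\theta=\pi+2\varphi$. The incoming and outgoing lines cut chords of the same length $2\ell$ from the cylinder, where $\ell=\cos\varphi/|Jv|$.

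Since the whole cylinder lies in $\Omega$, both chords are free of collisions. The flight time between collisions $k$ and $k+1$ therefore satisfies $\tau_k\ge2\max(\ell_k,\ell_{k+1})$. The inequality is strict if the two cylinders differ, because a collision point lies on only one of them. Hence
\begin{equation}
\gamma_k\equiv\tau_k-\ell_k-\ell_{k+1}\ge0,\qquad \gamma_k>0\ \text{ at a change of cylinder}.
\label{gap}
\end{equation}

Let $\xi,\eta\in v^\perp$ be variations of the position and the velocity. Write $e=Jv/|Jv|$, let $\Pi$ be the orthogonal projection on $e$, and let $R$ be the reflection in $\nu^\perp$. A displacement $\xi$ turns the normal by the angle $\ip{\xi}{e}/\cos\varphi$, so that
\begin{equation}
\delta\theta=2\ip{\xi}{e}/\cos\varphi\qquad\text{when }\eta=0.
\label{dtheta}
\end{equation}
The collision thus acts by $(\xi,\eta)\mapsto(R\xi,R(\eta-2\Pi\xi/\ell))$, whereas a flight of duration $t$ acts by $(\xi,\eta)\mapsto(\xi+t\eta,\eta)$. Since $R(1-2\Pi)=\exp(\theta J)$, the evolution from the midpoint of the incoming chord to that of the outgoing chord is
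\begin{equation}
\xi'=\exp(\theta J)\big[\xi+2\ell(1-\Pi)\eta\big],\qquad \eta'=\exp(\theta J)\big[\eta+2\Pi\xi/\ell\big].
\label{step}
\end{equation}
A flight of duration $\gamma$ then leads to the midpoint of the next incoming chord. Over this cycle the quadratic form $Q=\ip{\xi}{\eta}$ increases by
\begin{equation}
\frac{2}{\ell}|\Pi\xi|^2+2\ell\,|(1-\Pi)\eta|^2+\gamma|\eta'|^2\ \ge\ 0.
\label{increase}
\end{equation}
When this increment vanishes, $\xi$ is orthogonal to $e$, and $\xi$ and $\eta$ are merely rotated.

Given a phase point $z=(q,v)$ between collisions, label its future collisions $1,2,\dots$ and its past collisions $-1,-2,\dots$. Put
\begin{equation}
U_{\pm k}=\exp(\pm\theta_{\pm k}J_{\pm k})\cdots\exp(\pm\theta_{\pm1}J_{\pm1}),\qquad u_{\pm k}=U_{\pm k}^{-1}J_{\pm k}U_{\pm k}\,v\qquad(k\ge1).
\end{equation}
The vector $u_k\in v^\perp$ is the direction $e$ of collision $k$, carried back to $z$. For a given sequence of cylinders and $k>0$, it depends only on $v$ and $\theta_1,\dots,\theta_{k-1}$. Let $H_N^\pm$ be the span of $u_{\pm1},\dots,u_{\pm N}$, and let $H^\pm=\bigcup_NH_N^\pm$. The neutral displacements are those orthogonal to $H^+$.

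\medskip\noindent
\textbf{(I)} \emph{If $H^+=v^\perp$ almost everywhere, the billiard is completely hyperbolic.}
\medskip

We use Wojtkowski's criterion \cite{W85,LW}: a log-integrable symplectic cocycle over an invertible probability-preserving map has nonzero exponents almost everywhere, provided that it never decreases $Q$ and that, at almost every point, some iterate strictly increases $Q$ on all nonzero vectors.

If $H^+=v^\perp$, the trajectory changes cylinder, since otherwise all the $u_k$, $k>0$, would be equal. Suppose that every increment (\ref{increase}) vanishes for some $(\xi,\eta)$. Then $|\eta|$ is constant, and it is zero by (\ref{gap}). Moreover $\xi\perp H^+$, so $\xi=0$. The increments are nonnegative quadratic forms on a finite-dimensional space, so a finite sum of them is already positive definite.

The norm of the evolution during a cycle is bounded by a constant times $(1+1/\ell)(1+\tau)^2$. Its logarithm is integrable for the invariant measure of the collision map, which has density $\ip{v}{\nu}$, because $\ell\ge\ip{v}{\nu}$ and $\tau$ has finite mean. The criterion thus applies. The exponents of the flow follow on dividing by the average flight time along the trajectory, which is finite and positive. This proves (I).

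The second step identifies $H^+$.

\medskip\noindent
\textbf{(II)} \emph{For almost every trajectory, $H^+=\mathfrak{g}v$, where $\mathfrak g\subset\mathfrak{so}(d)$ is the Lie algebra generated by the matrices $J_k$ of its collisions.}
\medskip

The inclusion $H^+\subset\mathfrak gv$ follows from the definition of $u_k$. For the converse we compare the past with the future. Moving $z$ forward through a collision removes $u_1$ from the list and rotates the other vectors. Thus $\dim H^+$ cannot increase along a trajectory, and by invariance of the measure it is constant along almost every one. It follows that $H^+$ also contains the $u_k$ with $k<0$. The same argument applies to $H^-$, so $H^+=H^-$ almost everywhere.

Each $u_k$ is analytic on the open set where it is defined. Outside a null set of trajectories, every finite family of these vectors therefore has constant rank near $z$. For large $N$, the spaces $H_N^+$, $H_N^-$ and $H_N^++H_N^-$ have the same dimension at $z$, and hence
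\begin{equation}
H_N^+=H_N^-\equiv H\qquad\text{on a neighborhood of }z.
\label{local}
\end{equation}
The germ at $z$ of the smooth field of subspaces $H$ does not depend on $N$. The germs on the two sides of a collision are related by $\exp(\theta J)$, since both are spanned by the same long two-sided list of vectors.

We claim that $H$ is locally independent of $q$. Let $w(q,v)\in\RR^d$ be a smooth field orthogonal to $H$. At any point of the neighborhood (\ref{local}), let $A=\partial w/\partial q$, let $P$ be the orthogonal projection on $H$, and put $\bar A=PA|_H$. We show that $\bar A$ is both nilpotent and similar to a symmetric matrix.

Let $1\le k\le N$ and $\xi\perp H_{k-1}^+$, with $H_0^+=0$. A component of $\xi$ along $v$ is only a time shift. By (\ref{dtheta}) and (\ref{step}), the variation $(\xi,0)$ leaves $\theta_1,\dots,\theta_{k-1}$ unchanged to first order, and hence also $u_1,\dots,u_k$. Differentiating $\ip{w}{u_i}=0$ for $i\le k$ gives $A\xi\perp H_k^+$. Consequently
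\begin{equation}
AH^\perp\subset H^\perp,\qquad \bar A^N=0.
\label{nil}
\end{equation}

Next let $K^\pm\subset v^\perp\times v^\perp$ be the spaces of variations which leave the velocity $U_{\pm N}v$ unchanged. They are Lagrangian, of dimension $d-1$, being preimages of $\{\eta=0\}$ under the linearized flow. The identity
\begin{equation}
d(U_{\pm N}v)=U_{\pm N}\Big(dv\pm\sum_{k=1}^Nu_{\pm k}\,d\theta_{\pm k}\Big)
\label{dV}
\end{equation}
shows that $\eta\in H$ on $K^\pm$. If $(\xi,0)\in K^\pm$, then $Q$ vanishes at both ends of the segment, so all increments vanish and $\xi\perp H$. Conversely, every $\xi\in v^\perp\cap H^\perp$ gives an element $(\xi,0)$ of $K^\pm$. By counting dimensions, each $\eta\in H$ has a unique $M^\pm\eta\in H$ with $(M^\pm\eta,\eta)\in K^\pm$. The operators $M^\pm$ are symmetric because $K^\pm$ are Lagrangian.

Let $t_-$ and $t_+$ be the signed times from $(q,v)$ to the midpoints of the last outgoing chord and of the next incoming chord. By (\ref{gap}), $t_-\le t_+$. For $\eta\ne0$, the variation $(M^\pm\eta,\eta)$ cannot be merely rotated, since its velocity component vanishes at the far end of the segment. Thus $Q$ increases strictly to zero on $K^+$, and strictly from zero on $K^-$:
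\begin{equation}
\ip{M^+\eta}{\eta}+t_+|\eta|^2<0<\ip{M^-\eta}{\eta}+t_-|\eta|^2 .
\end{equation}
So $M=M^--M^+$ is positive definite on $H$.

By (\ref{dV}), the one-form $\ip{w}{dv}$ equals $\ip{U_{\pm N}w}{d(U_{\pm N}v)}$. Its exterior derivative therefore vanishes on $K^+$ and on $K^-$. This says that both operators $P(AM^\pm+\partial w/\partial v)|_H$ are symmetric, and so is their difference $\bar AM$. Then $M^{-1/2}\bar AM^{1/2}$ is symmetric and nilpotent, so $\bar A=0$. With (\ref{nil}), this gives $A\RR^d\subset H^\perp$ for every field $w$, which proves the claim.

We may now write the germ as $H(v)$. Let $\mathfrak h$ be the linear space of those $Z\in\mathfrak{so}(d)$ for which $Zv'\in H(v')$ for all $v'$ near $v$. It is unchanged by free flight. It contains the matrix $J$ of the next collision, since $u_1=Jv$. Denote by $\tilde H$ and $\tilde{\mathfrak h}$ the corresponding objects after that collision. By (\ref{dtheta}), $\theta$ can be varied at fixed velocity, so that
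\begin{equation}
\tilde H\big(\exp(\theta J)v'\big)=\exp(\theta J)H(v')
\end{equation}
holds on an \emph{open} set of pairs $(\theta,v')$. For $Z\in\mathfrak h$, the curve $\exp(\theta J)Z\exp(-\theta J)$ thus lies in $\tilde{\mathfrak h}$ for an interval of $\theta$, and by analyticity for all $\theta$. Its value and derivative at $\theta=0$ give $Z\in\tilde{\mathfrak h}$ and $[J,Z]\in\tilde{\mathfrak h}$. Reversing time gives $\tilde{\mathfrak h}\subset\mathfrak h$. Hence $\mathfrak h$ is the same along the whole trajectory, contains every $J_k$, and is stable under commutation with every $J_k$. It contains $\mathfrak g$, which proves (II).

Define the \emph{collision graph} of a trajectory by taking the $d$ coordinates as vertices, and joining $x_i$ to $y_j$ if the trajectory hits a cylinder with base $(x_i,y_j)$. If two coordinate planes share an axis, the commutator of their generators generates the rotations in the plane of the other two axes. A connected graph therefore gives $\mathfrak g=\mathfrak{so}(d)$ and $\mathfrak gv=v^\perp$. The Theorem now follows from the third step.

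\medskip\noindent
\textbf{(III)} \emph{The collision graph of almost every trajectory is connected.}
\medskip

The difficulty is that a trajectory can pass through a cylinder without hitting it, so that a disconnected graph does not make the dynamics a direct product.

Fix a splitting $\RR^d=E\oplus E^\perp$ into nonzero coordinate subspaces. Call a cylinder, or one of its faces, \emph{mixed} if its base has one coordinate in each subspace. Let $B$ be the invariant set of phase points whose trajectories never hit a mixed face, and let $f$ be its indicator function. Write $v=a\cos\alpha+b\sin\alpha$, with unit vectors $a\in E$, $b\in E^\perp$ and $0<\alpha<\pi/2$. The finite measure $d\mu=dq\,da\,db\,d\alpha/2\pi$ is equivalent to the Liouville measure, and it is invariant on $B$, where $\alpha$ is conserved. We first prove that
\begin{equation}
b\cdot\nabla_qf=0\qquad\text{in the sense of distributions for }q\in\Omega.
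\label{transl}
\end{equation}

Let $\Gamma$ be the union of $\Sigma$ and the mixed faces, and let $\delta(q)$ be the distance from $q$ to $\Gamma$, measured along paths in $\overline\Omega$. Consider the two flows which move $q$ with velocity $a$ and with velocity $b$, respectively, with specular reflections, until $\Gamma$ is reached. Denote their generators by $\partial_1$ and $\partial_2$. Near an unmixed face, $\Omega$ is the product of a domain in one subspace with the other subspace. The two flows therefore preserve $\mu$ and commute locally. They compose like translations of a plane as long as the total displacement is less than $\delta(q)$. Put
\begin{equation}
X=\cos\alpha\,\partial_1+\sin\alpha\,\partial_2,\qquad Y=-\sin\alpha\,\partial_1+\cos\alpha\,\partial_2 .
\end{equation}
Then $X$ generates the billiard flow. Let $\Psi^s$ be the flow of $Y$; a function composed with $\Psi^s$ is set to zero where $\Psi^s$ is undefined. Below, norms and derivatives are taken in $L^2$, and $c$ denotes constants independent of the small and large parameters.

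Suppose that $\psi$ vanishes near $\Gamma$ and that $X\psi,Y\psi\in L^2(\mu)$. Extend $\psi$ by zero to the whole circle of angles $\alpha$, and let $\psi_l(q,a,b)$ be its Fourier coefficients. Then
\begin{equation}
\mathcal E_l\equiv\|\partial_1\psi_l\|^2+\|\partial_2\psi_l\|^2\le4\|X\psi\|\,\|Y\psi\|\qquad(l\in\ZZ).
\label{energy}
\end{equation}
This is a version of the coefficient estimate of Ref.~\cite{OAI}, which builds on work of Forni and Moll on flat surfaces, and the proof carries over as follows. Since small translations commute and preserve the measure, moving difference quotients across the scalar product gives $\ip{\partial_1\psi_l}{\partial_2\psi_l}=\ip{\partial_2\psi_l}{\partial_1\psi_l}$. Thus $\mathcal E_l=\|(\partial_1\pm i\partial_2)\psi_l\|^2$. From $X\mp iY=\exp(\pm i\alpha)(\partial_1\mp i\partial_2)$ we obtain
\begin{equation}
\mathcal E_{l-1}-\mathcal E_{l+1}=\|(X\psi)_l-i(Y\psi)_l\|^2-\|(X\psi)_l+i(Y\psi)_l\|^2\le4\|(X\psi)_l\|\,\|(Y\psi)_l\| .
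\end{equation}
The $\mathcal E_l$ are summable, so they tend to zero. Summing in steps of two and using the Cauchy--Schwarz inequality gives (\ref{energy}).

To prove (\ref{transl}), it is therefore enough to approximate $f$ in $L^2$ by such functions $\psi$, with $\|X\psi\|\,\|Y\psi\|\to0$. Indeed, every Fourier coefficient of $f$ is then annihilated by $\partial_2$. As in Ref.~\cite{OAI}, we use long segments which keep clear of the singularities. A logarithmic cutoff will replace the two weak limits taken there.

We need the following bound, for small $\epsilon$ and $L\ge1$:
\begin{equation}
\mu\{z\in B:\ \delta(q(t))<\epsilon\text{ for some }|t|\le L\}\le c\,\epsilon L.
\label{flux}
\end{equation}
Suppose that a trajectory in $B$ has $\delta(q)<\epsilon$ at a point farther than $3\epsilon$ from $\Sigma$. A path in $\overline\Omega$ shorter than $\epsilon$ then joins $q$ to a point $p$ on a face of a mixed cylinder $C$. The part of $\partial C$ within $2\epsilon$ of $p$ misses $\Sigma$, so it belongs to this face, and the path cannot cross it. Thus $q\in C$, and the radial projection of $q$ on $\partial C$ lies on the face.

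The distance to the axis of $C$ is convex along a straight line. In one time direction, the particle therefore stays within $\epsilon$ of $\partial C$ until it leaves $C$. It cannot leave through the face, and the face has diameter at most $D$. So its projection meets $\Sigma$ within a time $D+1$. Every trajectory counted in (\ref{flux}) thus comes within $3\epsilon$ of $\Sigma$ at some time $|t|\le L+D+1$. It then spends a time at least $\epsilon$ in the $4\epsilon$-neighborhood of $\Sigma$, which has measure $O(\epsilon^2)$. Invariance of $\mu$ on $B$ gives (\ref{flux}).

Now fix a small $\beta>0$, put $\lambda=\log(1/\beta)$, and take $T\ge2/\beta^2$. On $B$ define
\begin{equation}
r(z)=\inf_{t\in\RR}\max\big\{|t|/T,\ T\delta(q(t))\big\}.
\end{equation}
By (\ref{flux}), $\mu\{r<\rho\}\le c\rho^2$ for $\beta^2/2\le\rho\le2\beta$. Summing over dyadic values of $\rho$ gives
\begin{equation}
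\int_{\beta^2/2<r<2\beta}r^{-2}\,d\mu\le c\lambda .
\label{log}
\end{equation}
The function $r$ has Lipschitz constant $1/T$ along the billiard flow. Moreover,
\begin{equation}
|r(\Psi^sz)-r(z)|\le T|s|\qquad\text{if }z\in B\text{ and }\Psi^sz\in B.
\label{lip}
\end{equation}
To see this, suppose that $r(z)>T|s|$. For $|t|<Tr(z)$ the trajectory of $z$ has $\delta\ge r(z)/T>|s|$. So $\Psi^s$ maps this segment to a segment of trajectory with $\delta\ge r(z)/T-|s|$. Hence $r(\Psi^sz)\ge r(z)-T|s|$. This inequality is trivial if $r(z)\le T|s|$, and exchanging the two points gives (\ref{lip}).

Let $\chi(r)$ equal $0$ for $r\le\beta^2$, $1$ for $r\ge\beta$, and $\lambda^{-1}\log(r/\beta^2)$ in between. Put $g=\chi(r)$ on $B$ and $g=0$ elsewhere. With a fixed smooth probability density $\kappa$ supported in $(-1,1)$, set
\begin{equation}
\psi=\int\kappa(s)\,g\circ\Psi^{\epsilon s}\,ds,\qquad \epsilon=\frac{\beta^2}{4T}.
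\end{equation}
Since $r\le T\delta(q)$, the function $g$ vanishes where $\delta\le4\epsilon$, and $\psi$ vanishes where $\delta\le3\epsilon$. In particular, the smoothing commutes with $X$. We have $|Xg|\le1/(T\lambda r)$ where $\beta^2<r<\beta$, and $Xg=0$ almost everywhere else. By (\ref{log}),
\begin{equation}
\|X\psi\|\le\|Xg\|\le c\,T^{-1}\lambda^{-1/2}.
\end{equation}

Let $\omega(\epsilon)=\sup_{|s|\le\epsilon}\|f\circ\Psi^s-f\|$. It tends to zero with $\epsilon$, because composition with $\Psi^s$ is a contraction of $L^2$ which tends to the identity on continuous functions supported away from $\partial\Omega$. Where $z$ and $\Psi^sz$ both lie in $B$, we use (\ref{lip}) and (\ref{log}). Elsewhere $|g\circ\Psi^s-g|\le|f\circ\Psi^s-f|$. This gives $\|g\circ\Psi^s-g\|\le c\,T\epsilon\lambda^{-1/2}+\omega(\epsilon)$ for $|s|\le\epsilon$. Since
\[
Y\psi=-\epsilon^{-1}\int\kappa'(s)\,(g\circ\Psi^{\epsilon s}-g)\,ds
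\]
and $\|g-f\|^2\le\mu\{r<\beta\}$, we conclude that
\begin{equation}
\|X\psi\|\,\|Y\psi\|\le c\left(\frac1\lambda+\frac{\omega(\epsilon)}{\beta^2}\right),\qquad \|\psi-f\|\le c\beta+\omega(\epsilon).
\end{equation}
Letting first $T\to\infty$ and then $\beta\to0$ proves (\ref{transl}).

Suppose now that (III) fails. Take for $E$ the span of a component of the collision graph which contains an edge. There are countably many choices of $E$ and of a cylinder, so for some $E$ the set $B$ contains a positive measure of trajectories which hit a given cylinder $C$ with base in $E$. After a translation, $C=\{x_i^2+y_j^2<1\}$.

This cylinder lies in $\Omega$ and is invariant under translations in $E^\perp$. For almost every $b$, the flow in the direction $b$ is ergodic on the torus $E^\perp/(E^\perp\cap\Lambda)$. By (\ref{transl}), inside $C$ the function $f$ is therefore almost everywhere independent of the $E^\perp$ component of $q$. It is also constant along chords. By Fubini's theorem, there is a collision at a point $p$ on a face of $C$, with incoming and outgoing velocities $v$ and $v^+$, which has the following property: for almost every $p'\in p+E^\perp$, the chord of $C$ arriving at $p'$ with velocity $v$ and the chord leaving $p'$ with velocity $v^+$ both belong to $B$. We may assume that no coordinate of $p$ or $v$ vanishes. Since $p$ is on a face, $|x_i|<h_1$ and $|y_j|<h_2$.

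Assume that $E^\perp$ contains a coordinate $y_{j'}$; the case of a coordinate $x_{i'}$ is symmetric. Choose $p^*\in p+E^\perp$ with $y_{j'}=\pm y_j$, and with its other $x$ and $y$ coordinates in $E^\perp$ equal to $h_1$ and $h_2$, respectively. This point lies on the surfaces of $C$ and of the mixed cylinder $C'=\{x_i^2+y_{j'}^2<1\}$, and in the closure of no other cylinder. Let $\nu'$ be the outward normal of $C'$ at $p^*$. Denoting the components of $v$ by dots, we have
\begin{equation}
\ip{v}{\nu'}=x_i\dot x_i+y_{j'}\dot y_{j'},\qquad \ip{v^+}{\nu'}=x_i\dot x_i+y_{j'}\dot y_{j'}-2\ip{v}{\nu}x_i^2 .
\end{equation}
If $x_i\dot x_i>0$, choose the sign of $y_{j'}$ so that the first quantity is positive. Otherwise choose it so that the second is negative. Thus one of the directions $v$ and $-v^+$ points strictly out of both cylinders at $p^*$.

Take $p'\in p+E^\perp$ close to $p^*$, with $|y_{j'}|<|y_j|$. It lies on $\partial C$ and inside $C'$. Continued through $p'$ in the direction just found, the chord reaches $\partial C'$ after a short time, at a point outside the closures of all other cylinders. This is a collision with a mixed face. It occurs for an open set of $p'$, which contradicts the property above. This proves (III), and with it the Theorem.

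The Theorem applies directly to the string-bound molecules discussed in Refs.~\cite{GS,GS2}. Let two equal masses at $(X_1,Y_1)$ and $(X_2,Y_2)$, tied by a string of unit length, move in a rectangle with sides $h_1$ and $h_2$ centered at the origin. The similarity $x_{1,2}=X_1\mp X_2$, $y_{1,2}=Y_1\mp Y_2$ maps their configuration space onto (\ref{stadium}) with $m=n=2$. The molecule therefore has three positive exponents almost everywhere exactly when the string is shorter than the diagonal of the box. In an infinite channel, removal of the uniform motion of the center of mass leads to $m=1$, $n=2$, and there are two positive exponents for every width.

The proof also shows why the roof differs from a single oblique plane. In the latter case, the unfolded region along the upper half of the seam is the intersection of two cylinders rather than their union. Chords are then cut short and (\ref{gap}) fails, which leaves room for the stable oscillations reported in Refs.~\cite{GS,GS2}. In the stadia (\ref{stadium}), the Theorem excludes any set of such oscillations of positive measure, with no need to examine periodic orbits family by family.

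Two parts of the picture proposed by Gilbert and Sanders remain open. We have not proved ergodicity, so we have not shown that the exponents take the same values almost everywhere. Nor do we treat arbitrary arrangements of hyperplanes. Steps (I) and (II), however, use only that the unfolded region is a periodic, locally finite union of circular cylinders. For any other stadium with such an unfolding, they reduce complete hyperbolicity to the question of which cylinders a typical trajectory hits.

\end{document}
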